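\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PiP}{\Pi_2^{\mathrm{P}}}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\source}{source}
\DeclareMathOperator{\target}{target}

\title{Inclusion of Commutative Grammars\\ via Dirichlet Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kopczy\'nski proved that inclusion and equivalence of Parikh images of
context-free languages over a fixed alphabet are $\PiP$-complete. We give a
short, self-contained proof. We apply Dirichlet's approximation theorem to the
transition counts of a smallest counterexample, and show that the
counterexample could be shortened if these counts were too large. The proof
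constructs no semilinear representation of either language, and no subdivision
of space into regions. It treats all alphabet sizes alike, and also covers
grammars with negative outputs.
\end{abstract}

\section{Introduction}

The Parikh image of a word over $\Sigma$ is the vector of its letter counts.
For a context-free grammar $G$, let $\out(G)\subseteq\N^\Sigma$ be the set of
Parikh images of the words it generates. By Parikh's theorem \cite{Par} this
set is effectively semilinear, so inclusion between two such sets is decidable.
This paper gives a new proof of the following theorem of Kopczy\'nski
\cite{Kop10}.

\begin{theorem}\label{main}
Fix a non-empty alphabet $\Sigma$. Given context-free grammars $G_1$ and $G_2$
over $\Sigma$, deciding whether $\out(G_1)\subseteq\out(G_2)$ is
$\PiP$-complete. So is deciding whether $\out(G_1)=\out(G_2)$.
\end{theorem}

Huynh \cite{Huy84} had settled the case of one letter, and with it the lower
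bound. The general theorem was published in a joint paper of Kopczy\'nski and
To \cite{KT}. Full proofs appear in \cite{Kop15}, where grammars may also
produce negative quantities of letters. When the alphabet is part of the input,
both problems are coNEXP-complete, by results of Huynh \cite{Huy85} and of
Haase and Hofman \cite{HH}.

The difficult part of Theorem~\ref{main} is to show that a failure of inclusion
has a witness with polynomially many bits. The proof in \cite{Kop10,Kop15}
first describes both languages by skeletons and cycles. It then cuts the space
into regions by hyperplanes, and shows that, inside each region, a language
agrees with a union of polynomially many \emph{frames} (a frame is a finite set
shifted by arbitrary multiples of at most $|\Sigma|$ periods). This takes
quantitative lemmas on the shape of the regions and on separating hyperplanes.
From three letters on, no such description exists for the whole space at once
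\cite{Kop10}. Chistikov and Haase \cite{CH} later gave general bounds for the
difference of semilinear sets. These offer another route to small witnesses,
which again goes through semilinear representations and decompositions of
polyhedra.

Our proof follows a single counterexample along a single line, and so needs none
of these descriptions. The bound on the witness (Theorem~\ref{small}) comes
from two short lemmas, one for each grammar (Lemmas~\ref{down} and~\ref{up}).
Their tools are the pigeonhole principle, Cramer's rule, and cutting and pasting
of derivation trees. The only result we take from the literature is the
$\PiP$-completeness of $\forall\exists$-3SAT, used for the lower bound.

Several ingredients are borrowed, although we prove them here. The description
of derivations by transition counts (Proposition~\ref{euler}) is due to Esparza
\cite{Esp}, and is also used in \cite{Kop10}. Lemma~\ref{pumps} is a weak form
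of Parikh's pumping argument \cite{Par}. From \cite{Kop10} we take the
observation that $|\Sigma|$ cycles are attached at no more than $|\Sigma|$
states, so that only polynomially many determinants have to be multiplied.
Using simultaneous approximation to replace a large vector by a small one, while
keeping linear relations with small coefficients, is an idea of Frank and Tardos
\cite{FT}. Our contribution is to apply this idea to a smallest counterexample,
and to notice that the second grammar then needs only the one-way pumping
property of Lemma~\ref{up}.

\section{Overview}

We first explain the argument without the constants. Here \emph{small} means
having polynomially many bits, and $d=|\Sigma|$.

A \emph{run} is the vector that counts how often each transition occurs in a
derivation. Let $x$ be a smallest run of $G_1$ whose output $v$ is not in
$\out(G_2)$, and suppose that $x$ is very large. By Dirichlet's theorem,
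$x\approx\lambda z$ for a small integer vector $z$ and a large number $\lambda$.
Put $t=\out(z)$.

In $G_1$ we can move \emph{down} in the direction $t$. The run $x$ consumes
each state as often as it produces it, apart from one copy of the initial
state. Hence $z$ is nearly balanced, and, being integral, exactly balanced. It
follows that $x-kz$ is a run for $1\le k\le\lambda/2$ (Lemma~\ref{down}). By
the choice of $x$, all the vectors $v-kt$ for these $k$ belong to $\out(G_2)$.

In $G_2$ we can move back \emph{up}. If the output of a derivation points
nearly in the direction $t$, then $t$ is nearly a non-negative combination of
the outputs of the cycles available in that derivation. Being integral, $t$ is
exactly such a combination, and $d$ cycles suffice. So some multiple of $t$ can
be added to the output. The multiple can be chosen to depend only on the states
at which these $d$ cycles are attached. There are polynomially many choices of
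these states, so one small multiple $Kt$ works for all such derivations
(Lemma~\ref{up}).

Going down by $Kt$ in $G_1$ and up by $Kt$ in $G_2$, we find that
$v\in\out(G_2)$, a contradiction.

\section{Geometry of Multisets}

We identify multisets over a finite set $X$ with vectors in $\N^X$, and an
element of $X$ with its unit vector. For a real vector $v$, let
$|v|=\sum_i|v(i)|$ and $\|v\|=\max_i|v(i)|$. We write $[1..H]$ for
$\{1,\dots,H\}$. For a set $Y$ of vectors, $Y^*$ is the set of finite sums of
elements of $Y$, with repetitions allowed and the empty sum included.

Both lemmas of this section are classical in substance. The first is
Dirichlet's approximation theorem.

\begin{lemma}\label{dirichlet}
Let $x\in\N^m$ be non-zero, and let $Q$ be a positive integer. There are a
non-zero $z\in\N^m$ and a real $\lambda\ge\|x\|/Q^m$ such that
$\|x-\lambda z\|<\lambda/Q$.
\end{lemma}

\begin{proof}
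Divide $[0,1)^m$ into $Q^m$ half-open cubes of side $1/Q$. Two of the vectors
$jx/\|x\|$, for $j=0,\dots,Q^m$, have their fractional parts in the same cube.
Subtracting them, we obtain $q\in[1..Q^m]$ and $z\in\Z^m$ such that
$\|x/\lambda-z\|<1/Q$, where $\lambda=\|x\|/q$. The vector $x/\lambda$ is
non-negative and has a coordinate equal to $q$. Since $z$ is an integer vector
at distance less than $1$ from it, the same is true of $z$.
\end{proof}

The second says that an integer vector close to a cone lies in that cone.

\begin{lemma}\label{gap}
Let $B$ and $d$ be positive integers, let $H=d!\,B^d$, and let
$Y\subseteq\Z^d$ satisfy $\|y\|\le B$ for all $y\in Y$. Suppose that
$t\in\Z^d$ and $\|t-p\|<1/H$, where $p$ is a non-negative real combination of
elements of $Y$. Then $kt\in P^*$ for some $k\in[1..H]$ and some
$P\subseteq Y$ with at most $d$ elements.
\end{lemma}

\begin{proof}
Write $p$ as a non-negative combination of a set $P\subseteq Y$ of least size.
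As in Carath\'eodory's theorem, $P$ is linearly independent: otherwise, adding
a suitable multiple of a linear dependency would make one coefficient zero and
keep the others non-negative. Complete $P$ to a basis with unit vectors, let
$M$ be the matrix with these columns, and let $k=|\det M|\in[1..H]$.

By Cramer's rule, the entries of $kM^{-1}$ are integers of absolute value at
most $(d-1)!\,B^{d-1}\le H/d$. Hence the integer vector $kM^{-1}t$ differs from
$kM^{-1}p$ by less than $1$ in each coordinate. The coordinates of $kM^{-1}p$
are non-negative on $P$ and zero on the added unit vectors, so the same holds
for $kM^{-1}t$. Thus $kt=M(kM^{-1}t)\in P^*$.
\end{proof}

\section{Commutative Grammars}

We use the terminology of \cite{Kop10,Kop15}. A \textbf{grammar}
$G=(\Sigma,S,s_0,\delta)$ has a finite set $S$ of \textbf{states}
(nonterminals), an initial state $s_0\in S$, and a finite set $\delta$ of
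\textbf{transitions}. A transition $\tau$ replaces a state $\source(\tau)$ by a
multiset $\target(\tau)\in\N^S$, and emits a vector $\out(\tau)\in\Z^\Sigma$.
Ordinary context-free grammars are those with non-negative outputs. We require
$|\target(\tau)|\le2$ and $|\out(\tau)|\le1$, which can be arranged in
polynomial time by splitting long rules. The maps $\source$, $\target$ and
$\out$ are extended linearly to real vectors indexed by $\delta$. Throughout,
$d=|\Sigma|\ge1$.

A \textbf{tree from $s$} is a finite rooted tree labelled by states, with $s$
at the root. Each node is either an \textbf{open leaf}, or carries a transition
whose source is the label of the node and whose target is the multiset of
labels of its children. The \textbf{count} of a tree is the multiset
$x\in\N^\delta$ of its transitions, and its \textbf{output} is $\out(x)$.
A \textbf{derivation} is a tree from $s_0$ without open leaves, and a
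\textbf{run} is the count of a derivation. The set of outputs of runs is
$\out(G)$.

A tree from $s$ with an open leaf labelled $s$ can be \textbf{inserted} at any
node labelled $s$ of another tree: it takes the place of the subtree at that
node, and this subtree takes the place of the open leaf.

The \textbf{graph} of $x\in\N^\delta$ has an edge from $s$ to $s'$ whenever
some transition occurring in $x$ has source $s$ and has $s'$ in its target. We
call $x$ \textbf{connected} if every state occurring in $\source(x)$ is
reachable from $s_0$ in this graph.

\begin{proposition}[Esparza \cite{Esp}]\label{euler}
A vector $x\in\N^\delta$ is a run iff it is connected and
$\source(x)=\target(x)+s_0$.
\end{proposition}

\begin{proof}
Let a tree from $s_0$ have count $y$, and let $o$ be the multiset of labels of
its open leaves. Counting all labels in two ways gives
$\source(y)+o=\target(y)+s_0$. So runs satisfy the equation, and they are
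clearly connected.

Conversely, let $x$ satisfy both conditions. Among the trees from $s_0$ with
count $y\le x$ (a single open leaf is one), choose one with $|y|$ largest. For
$c=x-y$ we have $\source(c)=\target(c)+o$. Any open leaf could therefore be
expanded by a transition of $c$, so $o=0$ and $\source(c)=\target(c)$. It
remains to show that $c=0$.

Suppose not, and consider the graph of $c$ on the states occurring in
$\source(c)$. Take a strongly connected component $C$ that no edge enters from
outside. Every vertex has an incoming edge, so every state of $C$ lies on a
cycle of this graph. Now follow a path from $s_0$ to $C$ in the graph of $x$,
and let $s$ be its first state in $C$. Either $s=s_0$, or the path enters $s$
by a transition that is not in $c$, and hence is in $y$. In both cases $s$
labels a node of our tree. A simple cycle through $s$ in the graph of $c$ uses
distinct transitions of $c$. Chain them into a tree from $s$ that ends in an
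open leaf $s$, leaving all side children open. Inserting this tree contradicts
the maximality of $|y|$.
\end{proof}

The next lemma shortens a large run, nearly along its own direction.

\begin{lemma}\label{down}
Let $G$ have $m$ transitions, let $Q\ge4m$ and $L\ge2$ be integers, and let $x$
be a run with $\|x\|\ge LQ^m$. There are a non-zero $z\in\N^\delta$ and a real
$\lambda\ge L$ such that:
\begin{enumerate}
\item[(a)] $\|\out(x)-\lambda\out(z)\|<m\lambda/Q$;
\item[(b)] $x-kz$ is a run for every integer $k$ with $0\le k\le\lambda/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $z$ and $\lambda$ from Lemma~\ref{dirichlet}, and put $e=x-\lambda z$.
Then $\lambda\ge L$, and $\|\out(e)\|\le|e|<m\lambda/Q$, which is (a).

Let $\partial=\source-\target$. The entries of this linear map have absolute
value at most $2$, and $\partial x=s_0$. Hence
\[
\lambda\|\partial z\|\le\|\partial x\|+\|\partial e\|
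 <1+2m\lambda/Q\le\lambda .
\]
As $\partial z$ is an integer vector, it is zero, and so $\partial(x-kz)=s_0$.
Moreover, whenever $z(\tau)\ge1$,
\[
x(\tau)>\lambda z(\tau)-\lambda/Q\ge\lambda z(\tau)/2\ge kz(\tau).
\]
Thus $x-kz$ is non-negative and contains the same transitions as $x$, so it is
connected. Proposition~\ref{euler} gives (b).
\end{proof}

To enlarge derivations we use cycles. A \textbf{cycle from $s$} is a tree from
$s$ with exactly one open leaf, labelled $s$. Let $G$ have $n$ states, and put
$B=2^{n+1}$. For $T\subseteq S$, let $Y_T$ be the set of outputs of the cycles
that start from a state in $T$ and have at most $B$ nodes. Every $y\in Y_T$
satisfies $\|y\|\le B$.

\begin{lemma}\label{pumps}
For every $u\in\out(G)$ there is a set $U\subseteq S$ such that:
\begin{enumerate}
\item[(a)] $\|u-p\|\le B$ for some $p\in Y_U^*$;
\item[(b)] $u+Y_U^*\subseteq\out(G)$.
\end{enumerate}
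\end{lemma}

\begin{proof}
Let $U$ be the set of labels in a derivation with output $u$. Cycles from
states of $U$ can be inserted into it any number of times, since insertion
removes no label. This proves (b).

If the derivation has a branch with more than $n$ nodes, take a subtree whose
longest branch has exactly $n+1$ nodes. This subtree has fewer than $B$ nodes,
and two nodes on that branch have the same label. Replacing the subtree at the
upper node by the subtree at the lower one cuts out a cycle, whose output is in
$Y_U$. Repeat until every branch has at most $n$ nodes. The remaining
derivation has fewer than $B$ nodes, so (a) holds with $p$ the total output of
the removed cycles.
\end{proof}

\section{Membership checking}

By Proposition~\ref{euler}, we can test in polynomial time whether a vector
written in binary is a run with a given output. The following bound thus gives
the known fact that membership is in NP (see \cite{Esp}).

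\begin{lemma}\label{member}
Let $G$ have $m$ transitions. Every $v\in\out(G)$ is the output of a run $y$
with $\|y\|<(2\|v\|+2)(4m)^m$.
\end{lemma}

\begin{proof}
Take a run $y$ with output $v$ and with $|y|$ least. If the bound fails, apply
Lemma~\ref{down} with $Q=4m$ and $L=2\|v\|+2$. By (a),
$\lambda\|\out(z)\|<\|v\|+\lambda/4<\lambda$, so $\out(z)=0$. By (b), $y-z$ is
a smaller run with output $v$, a contradiction.
\end{proof}

\section{Inclusion checking}

In this section $G_1$ has $m$ transitions, $G_2$ has $n$ states, and
\[
B=2^{n+1},\qquad H=d!\,B^d,\qquad N=H^{(n+1)^d}.
\]
Note that $N\ge H^2\ge BH$. The sets $Y_T$ refer to $G_2$. The point of the
next lemma is that $K$ does not depend on $u$.

\begin{lemma}\label{up}
For every $t\in\Z^\Sigma$ there is a $K\in[1..N]$ with the following property.
If $u\in\out(G_2)$, and $\|u-\mu t\|+B<\mu/H$ for some real $\mu>0$, then
$u+Kt\in\out(G_2)$.
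\end{lemma}

\begin{proof}
For each set $T$ of at most $d$ states of $G_2$, choose $k_T\in[1..H]$ such
that $k_Tt\in Y_T^*$; if there is no such number, put $k_T=1$. Let $K$ be the
product of all the $k_T$. There are at most $(n+1)^d$ factors, so $K\le N$.

Given $u$ and $\mu$, take $U$ and $p$ from Lemma~\ref{pumps}. Then
\[
\|t-p/\mu\|\le(\|u-\mu t\|+B)/\mu<1/H .
\]
By Lemma~\ref{gap}, $kt\in P^*$ for some $k\in[1..H]$ and some
$P\subseteq Y_U$ with at most $d$ elements. Choosing one state for each element
of $P$, we get a set $T\subseteq U$ of at most $d$ states with
$P\subseteq Y_T$. For this $T$ a suitable number exists, so
$k_Tt\in Y_T^*$. Since $k_T$ divides $K$, we have $Kt\in Y_U^*$, and
Lemma~\ref{pumps}(b) gives $u+Kt\in\out(G_2)$.
\end{proof}

\begin{theorem}\label{small}
If $\out(G_1)\not\subseteq\out(G_2)$, then $G_1$ has a run $x$ such that
$\out(x)\notin\out(G_2)$ and $\|x\|<4N(4mH)^m$.
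\end{theorem}

\begin{proof}
Take a run $x$ of $G_1$ with $\out(x)\notin\out(G_2)$ and with $|x|$ least, and
suppose that the bound fails. Lemma~\ref{down}, with $Q=4mH$ and $L=4N$, gives
$z$ and $\lambda\ge4N$. Let $t=\out(z)$, and take $K$ from Lemma~\ref{up}.

Since $1\le K\le N\le\lambda/2$, the vector $x-Kz$ is a smaller run of $G_1$.
By the choice of $x$, its output $u=\out(x)-Kt$ lies in $\out(G_2)$. Put
$\mu=\lambda-K\ge\lambda/2$. Using Lemma~\ref{down}(a) and $\lambda\ge4BH$, we
get
\[
\|u-\mu t\|+B=\|\out(x)-\lambda t\|+B
 <\frac{\lambda}{4H}+\frac{\lambda}{4H}\le\frac{\mu}{H}.
\]
By Lemma~\ref{up}, $\out(x)=u+Kt\in\out(G_2)$, a contradiction.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
For fixed $d$ we have $\log H=O(n)$ and $\log N=O(n^{d+1})$, so the bound in
Theorem~\ref{small} has polynomially many bits. Inclusion holds iff for every
run $x$ of $G_1$ within this bound, there exists a run $y$ of $G_2$ with
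$\out(y)=\out(x)$ within the bound of Lemma~\ref{member}. Both quantifiers
range over strings of polynomial length, and the conditions on $x$ and $y$ can
be tested in polynomial time by Proposition~\ref{euler}. So inclusion is in
$\PiP$. Equivalence is a conjunction of two inclusions, so it is in $\PiP$ too.
\end{proof}

\section{Lower bounds}

Hardness is due to Huynh \cite{Huy84}. To keep the paper self-contained, we
derive it from the textbook encoding of clauses as digits in a subset sum
instance. One letter and non-negative outputs suffice.

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
It is $\PiP$-complete to decide the truth of a Boolean sentence
$\forall\vec p\;\exists\vec q\;(C_1\wedge\dots\wedge C_r)$, where each clause
$C_j$ has at most three literals \cite{Sto,Wra}. Give a literal $\ell$ the
weight $w(\ell)=\sum_{j:\,\ell\in C_j}8^j$. Let $\alpha$ and $\beta$ range over
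assignments to $\vec p$ and $\vec q$, and let $w(\alpha)$ and $w(\beta)$ be the
total weights of the literals they make true. Put
\[
c=\sum_{j=1}^r3\cdot8^j,\qquad
E=\Bigl\{\sum_{j=1}^r e_j8^j : e_1,\dots,e_r\in\{0,1,2\}\Bigr\}.
\]
The $j$-th octal digit of $w(\alpha)+w(\beta)$ is the number of true literals
in $C_j$, and adding an element of $E$ causes no carries. Hence
$(\alpha,\beta)$ satisfies all clauses iff $c=w(\alpha)+w(\beta)+e$ for some
$e\in E$.

Let $\bar\alpha$ be the assignment opposite to $\alpha$. The number
$W=w(\alpha)+w(\bar\alpha)$ does not depend on $\alpha$, and the last equation
can be rewritten as $c+w(\bar\alpha)=W+w(\beta)+e$. So the sentence is true iff
\[
\{c+w(\bar\alpha):\alpha\}\subseteq\{W+w(\beta)+e:\beta,\ e\in E\}.
\]
Each side is a sum of polynomially many sets of at most three numbers: one set
for the constant, one for each variable involved, and, on the right, one for
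each clause. All these numbers have $O(r)$ bits. Fix a letter $a$. With the
rules $D_0\to a$ and $D_{i+1}\to D_iD_i$, we can generate $a^h$ from the binary
expansion of $h$. Alternative rules express the choice within a set, and
concatenation expresses the sum. Thus grammars for both sides can be built in
polynomial time, and inclusion is $\PiP$-hard.

Finally, $\out(G_1)\subseteq\out(G_2)$ iff
$\out(G_1)\cup\out(G_2)=\out(G_2)$. A grammar for the union needs only one new
initial state, so equivalence is $\PiP$-hard as well.
\end{proof}

\section{Conclusion}

We have proved Theorem~\ref{main} for every fixed alphabet, including the
extension to negative outputs from \cite{Kop15}. The simplification comes from
choosing the direction $t$ before the multiple $K$. A grammar over three
letters can have exponentially many extreme directions \cite{Kop10}, and a
description of its whole language must account for all of them. Shortening one
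counterexample involves only one direction.

Theorem~\ref{small} holds as stated for every $d$. We needed $d$ to be fixed
only to make $(n+1)^d$, the bound on the number of sets $T$, polynomial. When
the alphabet is part of the input, the same theorem gives a counterexample of
at most doubly exponential magnitude.

\end{document}
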